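# Malliavin calculus for the sharp propagation of chaos of discretely observed particle systems with interacting volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ diffusions in $\mathbb R^d$ whose drift and diffusion matrix depend on their empirical measure, and suppose that $k$ of them are observed at $n$ times. If only the drift interacts, the sample is known to be within $O(k/N)$, in total variation, of a sample of independent McKean–Vlasov diffusions, whatever the value of $n$. We find the rate when the diffusion matrix interacts. For smooth, bounded, uniformly elliptic coefficients, any initial law and any grid, the relative entropy between the two laws is $O((nk/N)^2)$. We then prove a matching lower bound. In every model whose diffusion matrix responds at first order to the empirical measure, the total variation distance on a fine regular grid has exact order $\min(nk/N,1)$. In the intermediate regime $N/k\ll n\ll (N/k)^2$, the observed particles behave as independent diffusions in a common random environment. The proofs interpolate between the diffusion coefficients of the two models and represent the score by a Malliavin weight, with bounds that do not deteriorate as $N$ grows.

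## 1 Introduction

We study the particle system
$$dX^i_t=b\Big(X^i_t,\frac1N\sum_{j=1}^N\Phi(X^i_t,X^j_t)\Big)dt+\sigma\Big(X^i_t,\frac1N\sum_{j=1}^N\Phi(X^i_t,X^j_t)\Big)dB^i_t,\qquad 1\le i\le N, \tag{1}$$
where the $B^i$ are independent $d$-dimensional Brownian motions. The initial values are i.i.d. with law $\mu_0$ and independent of the $B^i$. The mean field limit of (1) consists of the independent processes
$$d\bar X^i_t=b\big(\bar X^i_t,m_t(\bar X^i_t)\big)dt+\sigma\big(\bar X^i_t,m_t(\bar X^i_t)\big)dB^i_t,\qquad \bar X^i_0=X^i_0, \tag{2}$$
where $m_t(x)=\int\Phi(x,y)\mu_t(dy)$ and $\mu_t$ is the law of $\bar X^i_t$. We observe $k$ particles at times $0=t_0<\dots<t_n\le T$, and ask how far the law $P$ of the sample under (1) is from its law $Q$ under (2).

The answer determines when a statistician may treat interacting trajectories as independent ones. See [2] for inference from discretely observed particle systems, and [8] for a use of total variation bounds between the two models.

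Synchronous coupling [16] compares (1) and (2) in Wasserstein distance, but does not control total variation. For a constant diffusion matrix and a pairwise drift, Lacker [13] proved that the relative entropy between the laws of $k$ whole trajectories is $O(k^2/N^2)$, and that this rate is optimal. Arnese and Lacker [3] extended the bound to drifts that are nonlinear in the measure. These results hold for every $n$. They rest on Girsanov's theorem and, as noted in [13], exclude interaction in the diffusion coefficient.

When the diffusion coefficient interacts, the total variation and entropy bounds we know of concern a single time. Chaudru de Raynal and Frikha [6] obtained the rate $1/N$ in total variation for one particle. Jiang and Mo [11] gave a global entropy estimate. Closest to our work, Grass, Guillin and Poquet [10] proved the entropy bound $O(k^2/N^2)$ on the torus, for convolution kernels, provided the oscillation of the diffusion kernel is smaller than the ellipticity constant. To our knowledge, the behaviour of the joint law at a growing number of times was open.

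We settle this question for smooth elliptic models. Put $\theta=nk/N$. We prove that
$$\mathrm{Ent}(P\,|\,Q)\le C\theta^2 \tag{3}$$
on every grid, with no smallness condition and no assumption on $\mu_0$. Conversely, whenever the diffusion matrix responds at first order to the empirical measure, fine regular grids satisfy
$$d_{TV}(P,Q)\ge c\min(\theta,1). \tag{4}$$
Chaos therefore holds for the sample if and only if $nk=o(N)$.

The threshold has a simple interpretation. The empirical measure fluctuates at scale $N^{-1/2}$, while $nk$ increments measure a diffusion coefficient with precision $(nk)^{-1/2}$. Since the fluctuation is centred, its first order effect cancels, and the distance is $\theta$ rather than $\sqrt\theta$.

Our starting point is the method used by Amorino and Gloter [1] to prove a minimax lower bound for a scalar diffusion, which builds on [9] and [7]. They join two diffusion coefficients by a segment and write the score along the segment as the conditional expectation of a Malliavin weight. Their sharp Hellinger bound comes from a cancellation in this conditional expectation.

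Three additions are needed here.

1. We construct a single weight for the whole sample of an $Nd$-dimensional diffusion, with constants independent of $N$ and of the grid.
2. The cancellation in [1] comes from one-dimensional local times. We obtain ours by expanding to second order and conditioning on the noises of the observed particles.
3. We pass from Hellinger distance to entropy without a logarithmic loss, by decoupling one particle during one step.

Other ingredients have known antecedents. The control defining the weight is of Bismut type [4], second order expansions are standard for weak errors [5], and removing a particle is the cavity method. Bounding entropy by Hellinger distance and a tail estimate goes back at least to [17]. The convergence of Malliavin derivatives of particle systems is studied in [18].

Section 2 gives the assumptions and Section 3 states the results. They are proved in Section 4 from two propositions on the interpolated systems and their Malliavin weights, which are established in Section 5. Appendix A contains the proofs of three technical lemmas, and Appendix B collects the facts we use from Malliavin calculus.

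## 2 Model assumptions

Let $\mathcal E$ be a separable Hilbert space, and let $\Phi:\mathbb R^d\times\mathbb R^d\to\mathcal E$, $b:\mathbb R^d\times\mathcal E\to\mathbb R^d$ and $\sigma:\mathbb R^d\times\mathcal E\to\mathbb R^{d\times d}$. The horizon $T$ is fixed and $\mu_0$ is any probability measure on $\mathbb R^d$.

**A1.** *The functions $\Phi,b,\sigma$ are smooth and bounded, with bounded derivatives of all orders.*

**A2.** *There is $\lambda>0$ such that $a:=\sigma\sigma^\top\ge\lambda I$.*

Under A1, equations (1) and (2) have unique strong solutions, by the contraction argument of [16]. We centre the interaction by setting
$$\Phi_t(x,y)=\Phi(x,y)-m_t(x),\qquad (b_t,\sigma_t,a_t)(x,z)=(b,\sigma,a)(x,m_t(x)+z).$$
Then $\int\Phi_t(x,y)\mu_t(dy)=0$ for all $x$. By Itô's formula, these functions and their space derivatives are Lipschitz in $t$.

The first order effect of a particle at $y$ on the diffusion matrix at $x$ is
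$$\alpha_t(x,y)=\partial_za_t(x,0)\,\Phi_t(x,y).$$
The next assumption is used only for the lower bound.

**A3.** *The function $\alpha$ does not vanish identically on $(0,T)\times\mathbb R^d\times\mathbb R^d$.*

The basic example is pairwise interaction, with drift $\int\beta(x,y)\mu(dy)$ and diffusion matrix $\int A(x,y)\mu(dy)$. Suppose $\beta,A\in C_b^\infty$ and $A$ is symmetric and uniformly elliptic. Take $\Phi=(\beta,A)$, and let $(b,\sigma)(x,z)=(z_1,z_2^{1/2})$ near the convex hull of the range of $\Phi$, with a bounded elliptic extension elsewhere. Then A1–A2 hold and
$$\alpha_t(x,y)=A(x,y)-\int A(x,y')\mu_t(dy').$$
Thus *A3 holds exactly when $A$ depends on its second argument.*

We need one heat kernel estimate. It is the lower bound in Theorem 1.2 of [14], specialised to a bounded drift.

**Theorem 1** ([14]). *Under A1–A2, the diffusion with coefficients $b_t(\cdot,0)$ and $\sigma_t(\cdot,0)$ has a transition density such that, for $0\le s<t\le T$,*
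$$\bar p_{s,t}(x,y)\ge C^{-1}(t-s)^{-d/2}\exp\big(-C|y-x|^2/(t-s)\big).$$
*The constant depends only on $d,T,\lambda$ and the bounds in A1.*

In particular, $\mu_t$ has a positive density for every $t>0$.

## 3 Main results

Fix $1\le k\le N$ and a grid $0=t_0<\dots<t_n\le T$, with steps $\Delta_l=t_l-t_{l-1}$. Let $P$ and $Q$ be the laws of $(X^i_{t_l})$ and $(\bar X^i_{t_l})$, where $1\le i\le k$ and $0\le l\le n$. Recall that $\theta=nk/N$.

For probability measures $P,P'$ with densities $p,p'$ with respect to a measure $\nu$, and for $q\ge2$, set
$$\mathsf h_q(P,P')=\|p^{1/q}-p'^{1/q}\|_{L^q(\nu)}.$$
This is a distance and does not depend on $\nu$. For $q=2$ it is the Hellinger distance, and $d_{TV}\le\mathsf h_2$.

**Theorem 2.** *Assume A1–A2 and let $q\ge2$. For all $N,k,n$, every grid and every $\mu_0$,*
$$\mathsf h_q(P,Q)\le C\theta,\qquad \mathrm{Ent}(P\,|\,Q)\le C\min(\theta^2,\theta).$$
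*The constant depends only on $q,d,T,\lambda$ and the bounds in A1.*

**Remark 1.** Take any family of models satisfying A1–A2 with common constants. The statistical experiments generated by (1) and (2) are then at Le Cam distance at most $Cnk/N$. Hence risk bounds for bounded losses pass from one to the other when $nk=o(N)$.

The next theorem shows that the rate cannot be improved in any model satisfying A3.

**Theorem 3.** *Assume A1–A3 and let $\kappa\ge1$. There are $c>0$ and $n_0$, depending on the model and on $\kappa$, such that*
$$d_{TV}(P,Q)\ge c\min(\theta,1)$$
*whenever $n,N\ge n_0$, $1\le k\le N$, $t_n=T$ and $\max_l\Delta_l\le\kappa T/n$.*

Together with Pinsker's inequality, the two theorems give the following.

**Corollary 1.** *Assume A1–A3, let $t_l=lT/n$, and let $n,N\to\infty$ with $k\le N$ arbitrary. Then $d_{TV}(P,Q)\to0$ if and only if $nk/N\to0$. In that case $d_{TV}(P,Q)$, $\mathsf h_2(P,Q)$ and $\mathrm{Ent}(P\,|\,Q)^{1/2}$ all have exact order $nk/N$.*

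**Remark 2.** Taking $k=1$ and $n=N$ shows that the laws of the paths $X^1$ and $\bar X^1$ stay at a positive total variation distance as $N\to\infty$. So the path space theorems of [13, 3] fail in every model satisfying A3, and Corollary 1 describes what replaces them.

Our last result identifies what destroys independence beyond the threshold. In (1), replace the empirical measure by
$$\frac kN\mu_t+\frac1N\sum_{j>k}\delta_{X^j_t},$$
and let $\tilde P$ be the resulting law of the sample. In this system the unobserved particles evolve autonomously. Given their paths, the observed particles are i.i.d. diffusions.

**Theorem 4.** *Under the assumptions of Theorem 2, $\mathsf h_q(P,\tilde P)\le Ck\sqrt n/N$.*

Thus, when $N/k\ll n\ll(N/k)^2$, the sample is not close to $Q$ but is close to $\tilde P$.

**Remark 3.** At a single time, Theorem 2 gives the bound of [10] without its smallness condition. However, [10] requires far less smoothness and allows dependent initial values. Our constants depend on $T$, and we do not claim that Theorem 4 is sharp.

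## 4 Proofs

The constants $c$ and $C$ may change from line to line. They may depend on integrability exponents, but never on $N$, $k$, $n$, the grid, or the weights introduced below.

### 4.1 Interpolation between the two models

Write $F_t=(b_t,\sigma_t)$ and $\mathbf B^i_t=(t,B^i_t)$. By *weights* we mean deterministic step functions $w_{ij}:[0,T]\to[0,1]$. They define the system
$$X^{w,i}_t=X^i_0+\int_0^tF_s(X^{w,i}_s,\zeta^{w,i}_s)\,d\mathbf B^i_s,\qquad \zeta^{w,i}_t=\frac1N\sum_{j}w_{ij}(t)\,\Phi_t(X^{w,i}_t,X^{w,j}_t). \tag{5}$$
The choice $w\equiv1$ gives (1), and $w\equiv0$ gives (2). We write $\mathbf X^w$ for the positions of all $N$ particles on the grid.

For $I\subset\{1,\dots,N\}$, let $\mathcal G_I=\sigma(X_0^i,B^i:i\in I)$ and $\mathbb E_I=\mathbb E[\,\cdot\,|\,\mathcal G_I]$. We put $[k]=\{1,\dots,k\}$ and denote by $(\mathcal F_t)$ the filtration of the whole system.

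Let $D$ be the Malliavin derivative with respect to $(B^1,\dots,B^N)$. For $r\in\{0,1,2\}$ and $q\ge2$ we use the graded norms
$$\|V\|_{r,q}=\sum_{j=0}^r\|D^jV\|_{L^{2^{r-j}q}},\qquad [Y]_{r,q}=\sup_t\|Y_t\|_{r,q}+\sup_{s<t}\frac{\|Y_t-Y_s\|_{r,q}}{\sqrt{t-s}}.$$

An *array* is a family $v=(v^i_l)_{1\le i\le N,\,0\le l\le n}$ of $\mathbb R^d$-valued random variables with $v_0=0$. We set
$$|v|_{r,q}^2=\sum_{i=1}^N\sum_{l=1}^n\Big(\Delta_l^{-1}\|v^i_l-v^i_{l-1}\|_{r,q}^2+\|v^i_{l-1}\|_{r,q}^2\Big).$$
The array $v^{(k)}$ is obtained by setting the components $i>k$ to zero. A process vanishing at time $0$ is identified with its array of values on the grid, and then
$$|v^{(k)}|_{r,q}^2\le n\sum_{i\le k}[v^i]_{r,q}^2. \tag{6}$$

The following two propositions are proved in Section 5.

**Proposition 1.** *Assume A1 and let $q\ge2$.*

(i) *For all weights, $[X^{w,i}-\bar X^i]_{2,q}+\sup_t\|\zeta^{w,i}_t\|_{2,q}\le CN^{-1/2}$.*

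(ii) *Let $w^\eta=(1-\eta)w^0+\eta w^1$ for $\eta\in[0,1]$, and $\dot X^\eta=\partial_\eta X^{w^\eta}$. With $I_i=\{j:w^0_{ij}\not\equiv w^1_{ij}\}$,*
$$[\dot X^{\eta,i}]_{2,q}\le\frac CN\Big(\sqrt{|I_i|}+\frac1N\sum_j\sqrt{|I_j|}\Big).$$

(iii) *If all the weights equal the same constant and $i\in I$, then*
$$[\mathbb E_I(X^{w,i}-\bar X^i)]_{1,q}\le C\sqrt{|I|}/N.$$

**Proposition 2.** *Assume A1–A2. For all weights and every grid, there is a linear map $v\mapsto W(v)$, defined on arrays with $|v|_{1,q}<\infty$ for all $q$, such that for $\varphi\in C_b^\infty$,*
$$\mathbb E[\nabla\varphi(\mathbf X^w)\cdot v]=\mathbb E[\varphi(\mathbf X^w)W(v)],\qquad \|W(v)\|_{r-1,q}\le C|v|_{r,4q}\quad(r=1,2). \tag{7}$$
*Moreover, if $q'$ is the exponent conjugate to $q\ge2$ and the norms $|v|_{2,\cdot}$, $|v'|_{2,\cdot}$ are all finite, then*
$$\big|\mathbb E\,\nabla^2\varphi(\mathbf X^w)[v,v']\big|\le C\|\varphi(\mathbf X^w)\|_{L^{q'}}|v|_{2,32q}|v'|_{2,32q}. \tag{8}$$

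The next lemma, proved in Appendix A, converts such bounds into distances.

**Lemma 1.** *Let $(P_\eta)_{\eta\in[0,1]}$ be a measurable family of probability measures on a Euclidean space. Suppose that, for all $\varepsilon\in[0,1]$ and $\varphi\in C_b^\infty$,*
$$|P_\varepsilon\varphi-P_0\varphi|\le\gamma\Big(\|\varphi\|_{L^{q'}(P_0)}+\int_0^1\|\varphi\|_{L^{q'}(P_\eta)}d\eta\Big).$$
*Then $\mathsf h_q(P_1,P_0)\le12\gamma$.*

Let $P_\eta$ be the law of the sample of the first $k$ particles under the weights $w^\eta$. By (7), the score of this family is the conditional expectation of $W((\dot X^\eta)^{(k)})$ given the sample. Hölder's inequality and Lemma 1 give
$$\mathsf h_q(P_1,P_0)\le C\sup_\eta\big|(\dot X^\eta)^{(k)}\big|_{1,4q}. \tag{9}$$

We also record some elementary facts. By Minkowski's inequality, $\mathsf h_q$ decreases when we take marginals. Directly from the definition,
$$|P(A)^{1/q}-P'(A)^{1/q}|\le\mathsf h_q,\qquad P(p>ep')\le C\mathsf h_q^q,\qquad \Big\|\frac{p-p'}{p+p'}\Big\|_{L^q(P+P')}\le q\,\mathsf h_q. \tag{10}$$
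Finally, for $x\ge0$,
$$0\le x\log x-x+1\le C(x^{1/4}-1)^2+x\log x\,\mathbf 1_{x>e}. \tag{11}$$

### 4.2 Proof of Theorem 2

*The bound on $\mathsf h_q$.* Take $w^\eta\equiv\eta$ and write $\mathbf X^\eta=\mathbf X^{w^\eta}$, so that $P_1=P$ and $P_0=Q$. Inequality (9) would give only $\sqrt\theta$, so we expand one order further.

Let $\varphi\in C_b^\infty$ depend only on the first $k$ particles. Differentiating $\eta\mapsto\varphi(\mathbf X^\eta)+\nabla\varphi(\mathbf X^\eta)\cdot(\mathbf X^\varepsilon-\mathbf X^\eta)$ gives
$$P_\varepsilon\varphi-P_0\varphi=\mathbb E\big[\nabla\varphi(\mathbf X^0)\cdot(\mathbf X^\varepsilon-\mathbf X^0)^{(k)}\big]+\int_0^\varepsilon\mathbb E\,\nabla^2\varphi(\mathbf X^\eta)\big[(\dot X^\eta)^{(k)},(\mathbf X^\varepsilon-\mathbf X^\eta)^{(k)}\big]d\eta .$$

The variable $\nabla\varphi(\mathbf X^0)$ is $\mathcal G_{[k]}$-measurable. In the first term we may therefore replace the array by $v=\mathbb E_{[k]}(\mathbf X^\varepsilon-\mathbf X^0)^{(k)}$. Proposition 1(iii) and (6) give
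$$|v|_{1,4q}^2\le Cnk\cdot k/N^2\le C\theta^2 .$$
By (7), the first term is at most $C\theta\|\varphi\|_{L^{q'}(P_0)}$ in absolute value.

In the second term, both arrays have norm at most $C\sqrt\theta$, by Proposition 1(i)–(ii) and (6). By (8), the integrand is at most $C\theta\|\varphi\|_{L^{q'}(P_\eta)}$ in absolute value. Lemma 1 now yields $\mathsf h_q(P,Q)\le C\theta$.

*The bound on the entropy.* We need to control the upper tail of the likelihood ratio. For $1\le l\le n$ and $j\le k$, let $Z_{l,j}$ consist of the positions of all $N$ particles of (1) at times $t_0,\dots,t_{l-1}$, together with $X^1_{t_l},\dots,X^{j-1}_{t_l}$. The following lemma is proved in Appendix A.

**Lemma 2.** *The conditional law of $X^j_{t_l}$ given $Z_{l,j}$ has a density with respect to $\bar p_{t_{l-1},t_l}(X^j_{t_{l-1}},y)\,dy$. Let $\xi_{l,j}$ be the logarithm of this density, evaluated at $X^j_{t_l}$. Then*
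$$\|\xi_{l,j}\|_{L^2}\le CN^{-1/2},\qquad \big\|\mathbb E[\xi_{l,j}\,|\,Z_{l,j}]\big\|_{L^2}\le CN^{-1}.$$

Let $L=\sum_{l,j}\xi_{l,j}$ and order the $nk$ pairs $(l,j)$ lexicographically. The $\sigma$-fields $\sigma(Z_{l,j})$ increase, and each $\xi_{l,j}$ is measurable with respect to the later ones. Splitting $L$ into a martingale and its compensator gives
$$\mathbb EL\le C\theta,\qquad\|L\|_{L^2}\le C(\sqrt\theta+\theta).$$

For every measurable $f\ge0$,
$$\mathbb E\big[e^{-\xi_{l,j}}f(Z_{l,j},X^j_{t_l})\,\big|\,Z_{l,j}\big]\le\int f(Z_{l,j},y)\,\bar p_{t_{l-1},t_l}(X^j_{t_{l-1}},y)\,dy .$$
Apply this successively, from the last pair to the first. For every nonnegative function $f$ of the observed sample, we obtain $\mathbb E[fe^{-L}]\le Qf$. Hence $P\ll Q$, and the log-likelihood ratio $\ell=\log(dP/dQ)$, evaluated at the sample, satisfies $\mathbb Ee^{\ell-L}\le1$. It follows that
$$\mathrm{Ent}(P\,|\,Q)=\mathbb E\ell\le\mathbb EL\le C\theta,\qquad\|\ell_+\|_{L^2}\le\|L\|_{L^2}+\sqrt2 .$$

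This proves the theorem when $\theta\ge1$. When $\theta\le1$, we have $\|\ell_+\|_{L^2}\le C$. Then (11), the Cauchy–Schwarz inequality and (10) give
$$\mathrm{Ent}(P\,|\,Q)\le C\,\mathsf h_4^2(P,Q)+\|\ell_+\|_{L^2}\,\mathbb P(\ell>1)^{1/2}\le C\,\mathsf h_4^2(P,Q)\le C\theta^2. \qquad\square$$

### 4.3 Proof of Theorem 3

In this subsection, $V=O(\gamma)$ means that $\|V\|_{L^q}\le C_q\gamma$ for every $q$. We write $U^i=X^i-\bar X^i$, and $\zeta^i$ for $\zeta^{w,i}$ with $w\equiv1$. A colon denotes the scalar product of matrices.

It suffices to treat $\theta\le1$, because discarding observations decreases $d_{TV}$. Indeed, suppose $\theta>1$.

- If $n\le N$, keep only $\lfloor N/n\rfloor$ particles.
- If $n>N$, keep one particle, every $\lceil n/N\rceil$-th time, and the last time.

In both cases the new value of $\theta$ lies in $[1/2,1]$, and the mesh condition holds with $2\kappa$ in place of $\kappa$. From now on $\theta\le1$, so that $N\ge n$, and $n$ is large.

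*Construction of a test statistic.* By A3 and Theorem 1, there are $t_*\in(0,T)$ and a function $\psi\in C_c^\infty$, with values in symmetric matrices, such that
$$g_t(y)=\int\psi(x):\alpha_t(x,y)\,\mu_t(dx)$$
is not identically zero at $t=t_*$. Note that $\int g_t\,d\mu_t=0$. Set $\Xi_t=N^{-1/2}\sum_jg_t(X^j_t)$. The following lemma is proved in Appendix A.

**Lemma 3.** *We have $\Xi_t=O(1)$. There are $t^*\in(t_*,T)$ and $c>0$ such that $\mathbb E[\Xi_t\Xi_{t_*}]\ge c$ for all $t\in[t_*,t^*]$ and all large $N$.*

Let $\mathcal L$ be the set of indices $l$ with $[t_{l-1},t_l]\subset[t_*,t^*]$. The mesh condition gives $|\mathcal L|\ge cn$. For a path $x$, define
$$Y_l(x)=\psi(x_{t_{l-1}}):\Big(\Delta_l^{-1}(x_{t_l}-x_{t_{l-1}})^{\otimes2}-a_{t_{l-1}}(x_{t_{l-1}},0)\Big),$$
and put
$$S(x^1,\dots,x^k)=\frac1{\sqrt{nk}}\sum_{i\le k}\sum_{l\in\mathcal L}\big(Y_l(x^i)-\mathbb EY_l(\bar X^1)\big).$$
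We write $S^0=S(\bar X^1,\dots,\bar X^k)$, $S^1=S(X^1,\dots,X^k)$ and $R=S^1-S^0$. Our aim is to show that the second moments of $S^1$ and $S^0$ differ by at least $c\theta$.

Fix $l$ and put $t=t_{l-1}$. By Itô's formula,
$$Y_l(X^i)=M+\frac1{\Delta_l}\int_t^{t_l}\Theta_s(X^i_t,X^i_s-X^i_t,\zeta^i_s)\,ds, \tag{12}$$
where $M=O(1)$, $\mathbb E[M\,|\,\mathcal F_t]=0$, and
$$\Theta_s(x,u,z)=\psi(x):\big(a_s(x+u,z)-a_t(x,0)+2u\otimes b_s(x+u,z)\big).$$
The same formula holds for $\bar X^i$, with $0$ in place of $\zeta^i$.

*Upper bounds on $S^0$ and $R$.* Since $\Theta_t(\cdot,0,0)\equiv0$, the last term of (12) is $O(\sqrt{\Delta_l})$ for $\bar X^i$. Burkholder's inequality then gives $\sum_{l\in\mathcal L}Y_l(\bar X^i)=O(\sqrt n)$. As the $\bar X^i$ are independent, $S^0=O(1)$.

Next, $Y_l$ is a polynomial in the normalised increment, with coefficients that are $C_b^\infty$ functions of the starting point. By Proposition 1(i), both $U^i_{t_{l-1}}$ and $\Delta_l^{-1/2}(U^i_{t_l}-U^i_{t_{l-1}})$ are $O(N^{-1/2})$. Taylor's formula gives
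$$Y_l(X^i)-Y_l(\bar X^i)=A_1\cdot U^i_{t_{l-1}}+A_2\cdot\Delta_l^{-1/2}(U^i_{t_l}-U^i_{t_{l-1}})+O(N^{-1}),$$
where $A_1,A_2$ are $O(1)$ and $\mathcal G_{\{i\}}$-measurable. Summing, and using Proposition 1(iii) for the second estimate, we obtain
$$R=O(\sqrt\theta),\qquad\mathbb E_{[k]}R=O\big(\sqrt{nk}\cdot\sqrt k/N\big)=O(\theta/\sqrt n). \tag{13}$$

*A lower bound on $R$.* We correlate $R$ with $\Xi_{t_*}$. The martingale term in (12) does not contribute, because $\Xi_{t_*}$ is $\mathcal F_{t_{l-1}}$-measurable for $l\in\mathcal L$.

Expand $\Theta_s$ around $(\bar X^i_t,\bar X^i_s-\bar X^i_t,0)$. The increments of its three arguments are $O(N^{-1/2})$, $O((\Delta_l/N)^{1/2})$ and $O(N^{-1/2})$. At the base point,
$$\partial_x\Theta_s=O(\sqrt{\Delta_l}),\qquad\partial_u\Theta_s=O(1),\qquad\partial_z\Theta_s=\psi(\bar X^i_s):\partial_za_s(\bar X^i_s,0)+O(\sqrt{\Delta_l}).$$
The second derivatives are bounded by $C(1+|u|)$. With $\Gamma^i_s=\psi(\bar X^i_s):\partial_za_s(\bar X^i_s,0)\zeta^i_s$, it follows that
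$$\mathbb E\big[(Y_l(X^i)-Y_l(\bar X^i))\,\Xi_{t_*}\big]=\frac1{\Delta_l}\int_{t_{l-1}}^{t_l}\mathbb E[\Gamma^i_s\,\Xi_{t_*}]\,ds+O\big((nN)^{-1/2}+N^{-1}\big). \tag{14}$$

To evaluate the integrand, let $\tilde X$ be the system with weights $w_{jj'}=\mathbf 1_{j'\ne i}$. The family $(\tilde X^j)_{j\ne i}$ is independent of $\bar X^i$, and Proposition 1(ii) gives $\tilde X^j_s-X^j_s=O(N^{-1})$. Hence
$$\tilde\Xi_s:=N^{-1/2}\sum_{j\ne i}g_s(\tilde X^j_s)=\Xi_s+O(N^{-1/2}).$$
Moreover,
$$\zeta^i_s-\frac1N\sum_j\Phi_s(\bar X^i_s,X^j_s)=\Big(\frac1N\sum_j\partial_x\Phi_s(\bar X^i_s,\bar X^j_s)\Big)U^i_s+O(N^{-1})=O(N^{-1}),$$
since the summands with $j\neq i$ in the bracket are independent and centred given $\bar X^i$. Therefore
$$\Gamma^i_s=\frac1N\sum_{j\ne i}\psi(\bar X^i_s):\alpha_s(\bar X^i_s,\tilde X^j_s)+O(N^{-1}).$$
We have $\Gamma^i_s=O(N^{-1/2})$, so we may replace $\Xi_{t_*}$ by $\tilde\Xi_{t_*}$ and integrate out $\bar X^i$. This yields
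$$\mathbb E[\Gamma^i_s\,\Xi_{t_*}]=N^{-1/2}\mathbb E[\tilde\Xi_s\tilde\Xi_{t_*}]+O(N^{-1})=N^{-1/2}\mathbb E[\Xi_s\Xi_{t_*}]+O(N^{-1}).$$

Insert this in (14), use Lemma 3, and sum over $i\le k$ and $l\in\mathcal L$. For large $n$ we get $\mathbb E[R\,\Xi_{t_*}]\ge c\sqrt\theta$, and therefore $\mathbb ER^2\ge c\theta$.

*Conclusion.* Since $S^0$ is $\mathcal G_{[k]}$-measurable, (13) gives, for large $n$,
$$\mathbb E(S^1)^2-\mathbb E(S^0)^2=\mathbb ER^2+2\,\mathbb E\big[S^0\,\mathbb E_{[k]}R\big]\ge c\theta-C\theta/\sqrt n\ge c\theta/2 .$$
Let $\nu=P+Q$ and $f=d(P-Q)/d\nu$. We have $\|S^2\|_{L^2(\nu)}\le C$ by the bounds on $S^0$ and $R$. We also have $\|f\|_{L^4(\nu)}\le C\theta$ by (10) and Theorem 2. Hölder's inequality gives
$$c\theta/2\le\int S^2|f|\,d\nu\le\|S^2\|_{L^2(\nu)}\|f\|_{L^1(\nu)}^{1/3}\|f\|_{L^4(\nu)}^{2/3}\le C\,d_{TV}(P,Q)^{1/3}\,\theta^{2/3}.$$
Hence $d_{TV}(P,Q)\ge c\theta$. $\square$

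### 4.4 Proof of Theorem 4

The law $\tilde P$ corresponds to the weights $w^0_{ij}=\mathbf 1_{j>k}$. Take $w^1\equiv1$. Then $I_i=[k]$ for every $i$, so Proposition 1(ii) gives $[\dot X^{\eta,i}]_{2,q}\le C\sqrt k/N$ for all $q$. The result follows from (6) and (9). $\square$

## 5 Proof of Propositions 1 and 2

Steps 1–4 prove Proposition 1, and Steps 5–6 construct the weight. We use the rules (B1)–(B5) and the notion of *multiplier* from Appendix B. In this section $X$ stands for $X^w$ and $\zeta^i$ for $\zeta^{w,i}$.

**Step 1: Malliavin derivatives of the particles.** Write (5) as $dX^i_t=f^i_t(X_t)\,d\mathbf B^i_t$, and set
$$G^{ij}_t=\partial_{x^j}f^i_t,\qquad\omega_{ij}=\mathbf 1_{i=j}+1/N .$$
Let $u_r(t)=\max_i\|D^rX^i_t\|_{L^q}$. For fixed $N$, these quantities are bounded in $t$ by [15, Theorem 2.2.2]. Since $\zeta^i$ is an average over the particles, the chain rule gives
$$\|Df^i_t(X_t)\|_{L^q}\le Cu_1(t),\qquad\|D^2f^i_t(X_t)\|_{L^q}\le Cu_2(t)+C\max_j\|DX^j_t\|_{L^{2q}}^2 .$$
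The function $f^i$ is bounded. Differentiating (5) and applying the Burkholder–Davis–Gundy inequality gives
$$u_r(t)^2\le C+C\int_0^tu_r(s)^2ds,$$
first for $r=1$ and all $q$, and then for $r=2$. By Gronwall's lemma, $u_1+u_2\le C$.

Consequently, operator-valued $C_b^2$ functions of $(X^i,X^j,\zeta^i)$ are multipliers. This remains true when $X$ is replaced by a convex combination of $X$ and $\bar X$. For $i\neq j$ we have
$$G^{ij}_t=\frac{w_{ij}}N\,\partial_zF_t\,\partial_y\Phi_t(x^i,x^j),$$
while $G^{ii}_t$ is a bounded combination of averages of products of such functions. Thus $G^{ij}_t/\omega_{ij}$ is a multiplier at all these points.

**Step 2: A linear estimate.**

**Lemma 4.** *Let $G^{ij}_t/\omega_{ij}$ be adapted multipliers, $y^i$ deterministic and $u^i$ adapted. Suppose that $|y^i|+\sup_t\|u^i_t\|_{2,q}\le c_i$, and put $\bar c=N^{-1}\sum_jc_j$. Then the solution of*
$$Y^i_t=y^i+\int_0^t\Big(\sum_jG^{ij}_sY^j_s+u^i_s\Big)d\mathbf B^i_s \tag{15}$$
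*satisfies $[Y^i]_{2,q}\le C(c_i+\bar c)$.*

*Proof.* We may assume $\bar c>0$. By (B2) and (B3), the Picard iterates converge for $\|\cdot\|_{2,q}$. Hence $\gamma(t)=\max_i\|Y^i_t\|_{2,q}/(c_i+\bar c)$ is bounded.

Since $\sum_j\omega_{ij}(c_j+\bar c)\le3(c_i+\bar c)$, the integrand in (15) has norm at most $C(1+\gamma(s))(c_i+\bar c)$. Thus $\gamma(t)^2\le C+C\int_0^t\gamma(s)^2ds$, and $\gamma\le C$. Applying (B3) on $[s,t]$ bounds the increments. $\square$

**Step 3: Size of the perturbation.** We first show that, for any set $I$ and any deterministic $e_j\in[-1,1]$,
$$\Big\|\sum_{j\in I}e_j\Phi_t(\bar X^i_t,\bar X^j_t)\Big\|_{2,q}\le C\sqrt{|I|}. \tag{16}$$
The term $j=i$ has bounded norm. For $j\ne i$ and $r\le2$, split $D^r\Phi_t(\bar X^i_t,\bar X^j_t)$ into the component that involves only derivatives in $B^i$, and the rest. Both parts are bounded in every $L^q$ by Step 1.

Given $\mathcal G_{\{i\}}$, the first parts are independent. They are also centred, because all $x$-derivatives of $\Phi_t(x,\cdot)$ have mean zero under $\mu_t$. Burkholder's inequality bounds their sum by $C\sqrt{|I|}$.

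The remaining parts involve at least one derivative in $B^j$, and none outside $B^i$ and $B^j$. For distinct $j$ they are therefore orthogonal in $\mathcal H^{\otimes r}$, and their sum obeys the same bound. This proves (16).

The difference $U=X-\bar X$ solves (15) with $y=0$, coefficients $\int_0^1G^{ij}_t(\bar X_t+\tau U_t)\,d\tau$, and
$$u^i_t=f^i_t(\bar X_t)-F_t(\bar X^i_t,0).$$
This forcing is a multiplier applied to $N^{-1}\sum_jw_{ij}\Phi_t(\bar X^i_t,\bar X^j_t)$. By (16) and Lemma 4, $[U^i]_{2,q}\le CN^{-1/2}$.

Replacing $\bar X$ by $X$ in (16) changes each term by at most $CN^{-1/2}$ in norm. As $|I|N^{-1/2}\le\sqrt{|I|}$, *the bound (16) also holds for $X$*. This gives the estimate on $\zeta^i$ and completes (i).

For (ii), the process $X^{w^\eta}$ has a version that is $C^1$ in $\eta$ [12, Section 4.6]. Its derivative solves (15) with $y=0$ and
$$u^i_t=\partial_zF_t(X^i_t,\zeta^i_t)\,\frac1N\sum_{j\in I_i}(w^1_{ij}-w^0_{ij})(t)\,\Phi_t(X^i_t,X^j_t).$$
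By (16) for $X$, Lemma 4 applies with $c_i=C\sqrt{|I_i|}/N$. This proves (ii).

**Step 4: Cancellation in the conditional expectation.** Let $w\equiv\eta$, and put $\bar\zeta^i_t=\eta N^{-1}\sum_j\Phi_t(\bar X^i_t,\bar X^j_t)$. Expand $F_t$ to first order at $(\bar X^i_t,0)$, and $\Phi_t$ at $(\bar X^i_t,\bar X^j_t)$. This gives
$$dU^i_t=\Big(\frac1N\sum_j\big(A^{ij}_tU^i_t+\hat A^{ij}_tU^j_t\big)+\partial_zF_t(\bar X^i_t,0)\,\bar\zeta^i_t+R^i_t\Big)d\mathbf B^i_t, \tag{17}$$
where $A^{ij}$ and $\hat A^{ij}$ are $\mathcal G_{\{i,j\}}$-measurable multipliers.

The term $R^i$ collects Taylor remainders that are quadratic in $V=(U^i,\zeta^i)$ or in $V=(U^i,U^j)$. Each is bounded by $C|V|^2$, and its Malliavin derivative is bounded by
$$C|V||DV|+C|V|^2\big(|D\bar X^i|+|D\bar X^j|+|DV|\big).$$
By (i), $\|R^i_t\|_{1,q}\le C/N$.

Define
$$\gamma(t)=\max_{I}\max_{i\in I}|I|^{-1/2}\|\mathbb E_IU^i_t\|_{1,q},$$
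and fix $i\in I$. The operator $\mathbb E_I$ commutes with integration against $\mathbf B^i$. The terms $j\notin I$ of $\bar\zeta^i$ vanish under $\mathbb E_I$, so (16) gives
$$\|\mathbb E_I\bar\zeta^i_t\|_{1,q}\le C\sqrt{|I|}/N .$$
By the tower property, (B2) and (B4),
$$\|\mathbb E_I[\hat A^{ij}_tU^j_t]\|_{1,q}=\big\|\mathbb E_I\big[\hat A^{ij}_t\,\mathbb E_{I\cup\{j\}}U^j_t\big]\big\|_{1,q}\le C\sqrt{|I|+1}\,\gamma(t).$$
The term $A^{ij}_tU^i_t$ is treated in the same way.

After applying $\mathbb E_I$, the integrand in (17) thus has norm at most $C\sqrt{|I|}\,(N^{-1}+\gamma(t))$. By (B3),
$$\gamma(t)^2\le CN^{-2}+C\int_0^t\gamma(s)^2ds,$$
so $\gamma\le C/N$. Applying (B3) on $[s,t]$ bounds the increments and proves (iii).

**Step 5: The Jacobian and its inverse.** Let $J_t=(J^{ij}_t)$ be the derivative of $X_t$ with respect to $X_0$, written in $d\times d$ blocks, and let $K_t=J_t^{-1}$. We claim that
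$$[J^{ij}]_{2,q}+[K^{ij}]_{2,q}\le C\omega_{ij}. \tag{18}$$
For $J$, this is Lemma 4 with $u=0$ and $y^i=\mathbf 1_{i=j}I$.

For $K$, let $G^{ij}_\beta$, $0\le\beta\le d$, be the coefficient of the $\beta$-th component of $\mathbf B^i$ in $G^{ij}_t(X_t)$. Itô's formula gives
$$dK^{ij}=-\sum_{m=1}^N\sum_{\beta=0}^dK^{im}G^{mj}_\beta\,d\mathbf B^{m,\beta}+\sum_{m=1}^N\sum_{\beta=1}^dK^{im}G^{mm}_\beta G^{mj}_\beta\,dt .$$
Set $\gamma(t)=\max_{i,j}\|K^{ij}_t\|_{2,q}/\omega_{ij}$, which is bounded for fixed $N$ as in Lemma 4. Estimate each integral separately by (B2) and (B3). Since $\sum_m\omega_{im}\omega_{mj}\le3\omega_{ij}$, we find
$$\|K^{ij}_t-K^{ij}_s\|_{2,q}\le C\omega_{ij}\Big(\int_s^t\gamma(\tau)^2d\tau\Big)^{1/2}.$$
Gronwall's lemma gives $\gamma\le C$, and (18) follows.

**Step 6: The Malliavin weight.** Let $\Sigma_\tau$ be the block diagonal matrix with blocks $\sigma_\tau(X^i_\tau,\zeta^i_\tau)$. By A2, the inverses of these blocks are multipliers. For $\tau\le t$ we have $D_\tau X_t=J_tK_\tau\Sigma_\tau$, and $D_\tau X_t=0$ for $\tau>t$ [15, (2.59)].

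Given an array $v$, define
$$h_\tau=\Delta_l^{-1}\,\Sigma_\tau^{-1}J_\tau\big(K_{t_l}v_l-K_{t_{l-1}}v_{l-1}\big)\quad\text{for }\tau\in(t_{l-1},t_l],$$
and $h_\tau=0$ for $\tau>t_n$. Set $W(v)=\delta(h)$. The integrals over successive steps telescope, so that
$$\int_0^TD_\tau X_{t_l}\,h_\tau\,d\tau=J_{t_l}K_{t_l}v_l=v_l\qquad(0\le l\le n).$$
Hence $\langle D\varphi(\mathbf X^w),h\rangle_{\mathcal H}=\nabla\varphi(\mathbf X^w)\cdot v$. The identity in (7) follows by duality, once $h$ is bounded as below.

Write
$$K_{t_l}v_l-K_{t_{l-1}}v_{l-1}=K_{t_l}(v_l-v_{l-1})+(K_{t_l}-K_{t_{l-1}})v_{l-1}.$$
By (18) and (B1), for $\tau\in(t_{l-1},t_l]$,
$$\|h^i_\tau\|_{r,q}\le\frac C{\Delta_l}\sum_j\omega_{ij}\Big(\|v^j_l-v^j_{l-1}\|_{r,4q}+\sqrt{\Delta_l}\,\|v^j_{l-1}\|_{r,4q}\Big).$$
The matrix $\omega$ has norm $2$ on $\ell^2$. Minkowski's inequality therefore gives
$$\|h\|_{r,q}^2\le C\sum_i\int_0^T\|h^i_\tau\|_{r,q}^2\,d\tau\le C|v|_{r,4q}^2 .$$
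Together with (B5), this proves (7).

To prove (8), let $\iota$ run over the scalar coordinates of an array, and define the array $v''$ by $v''_\iota=W(v'_\iota v)$. Apply (7) first to each $\partial_\iota\varphi$, and then to $\varphi$:
$$\mathbb E\,\nabla^2\varphi(\mathbf X^w)[v,v']=\sum_\iota\mathbb E\big[\partial_\iota\varphi(\mathbf X^w)\,W(v'_\iota v)\big]=\mathbb E\big[\varphi(\mathbf X^w)\,W(v'')\big].$$
For a real random variable $V$, (7) and (B1) give
$$\|W(Vv)\|_{1,4q}\le C\|V\|_{2,32q}\,|v|_{2,32q}.$$
Since $W$ is linear, we may apply this both to the coordinates of $v'$ and to their time increments. It follows that $|v''|_{1,4q}\le C|v|_{2,32q}|v'|_{2,32q}$. Now (7) and Hölder's inequality give (8). $\square$

## Appendix A Proof of technical results

### A.1 Proof of Lemma 1

Let $\nu=\frac12\big(P_0+\int_0^1P_\eta\,d\eta\big)$. By Jensen's inequality, the assumption implies
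$$|P_\varepsilon\varphi-P_0\varphi|\le4\gamma\|\varphi\|_{L^{q'}(\nu)}.$$
Averaging over $\varepsilon$ gives $|\nu\varphi-P_0\varphi|\le2\gamma\|\varphi\|_{L^{q'}(\nu)}$. Thus $|P_\varepsilon\varphi-\nu\varphi|\le6\gamma\|\varphi\|_{L^{q'}(\nu)}$.

The space $C_b^\infty$ is dense in $L^{q'}(\nu)$ and determines measures. By duality, $P_\varepsilon$ has a density $p_\varepsilon$ with respect to $\nu$, and $\|p_\varepsilon-1\|_{L^q(\nu)}\le6\gamma$. Since $|x^{1/q}-1|\le|x-1|$, we get $\mathsf h_q(P_\varepsilon,\nu)\le6\gamma$. The triangle inequality concludes the proof. $\square$

### A.2 Proof of Lemma 2

We use the grid $t_0,\dots,t_l$. Write $Z=Z_{l,j}$, $Y=X^j_{t_l}$, $\Delta=\Delta_l$ and $\bar p=\bar p_{t_{l-1},t_l}$. Let $x$ denote the coordinate $X^j_{t_{l-1}}$ of $Z$. Let $\Pi$ be the law of $(Z,Y)$, and put $\Pi'=\mathrm{Law}(Z)\otimes\bar p(x,y)\,dy$.

*Decoupling one particle.* Take $w^1\equiv1$. Set $w^0_{ii'}(t)=0$ if $t\in(t_{l-1},t_l]$ and $j\in\{i,i'\}$, and $w^0_{ii'}(t)=1$ otherwise. Then $|I_j|=N$, and $|I_i|=1$ for $i\ne j$.

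The derivative $\dot X^\eta$ vanishes up to time $t_{l-1}$. Hence, by Proposition 1(ii),
$$|\dot X^\eta|_{1,4q}^2\le\sum_i[\dot X^{\eta,i}]_{1,4q}^2\le C/N .$$
Let $\Pi^0$ be the law of the pair $(Z^0,Y^0)$ obtained under $w^0$. By (9) with $k=N$, followed by marginalisation, $\mathsf h_q(\Pi,\Pi^0)\le CN^{-1/2}$.

Under $w^0$, particle $j$ follows the limit equation during the last step and does not enter the other equations. Thus $\Pi^0=\mathrm{Law}(Z^0)\otimes\bar p(x,y)\,dy$, and
$$\mathsf h_q(\Pi^0,\Pi')=\mathsf h_q\big(\mathrm{Law}(Z^0),\mathrm{Law}(Z)\big)\le\mathsf h_q(\Pi^0,\Pi).$$
We conclude that, for every $q\ge2$,
$$\mathsf h_q(\Pi,\Pi')\le CN^{-1/2}. \tag{19}$$

*Absolute continuity and tails.* Let $V$ be uniform on the unit ball and independent of everything else. For $\rho\in[0,1]$, let $\Pi_\rho$ be the law of $(Z,Y+\rho\sqrt\Delta\,V)$.

Given $V$, apply (7) to the deterministic array whose only nonzero entry is $v^j_l=\rho\sqrt\Delta\,V$. Its norm is at most $\rho$. Lemma 1, applied to the family $(\Pi_{\eta\rho})_\eta$, gives $\mathsf h_q(\Pi,\Pi_\rho)\le C\rho$.

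The conditional density of $Y+\rho\sqrt\Delta\,V$ given $(Z,Y)$ is at most $C\rho^{-d}\Delta^{-d/2}$. Also $\mathbb P(|Y-x|>R\sqrt\Delta)\le CR^{-q}$, since the coefficients are bounded. By Theorem 1, for every Borel set $A$ and all $\rho\in(0,1]$, $R\ge1$,
$$\Pi_\rho(A)\le CR^{-q}+C\rho^{-d}e^{C(R+1)^2}\,\Pi'(A).$$
Suppose that $\Pi'(A)\le e^{-u}$ with $u$ large. Choose $\rho=u^{-1/2}$ and $R=c\sqrt u$, with $c$ small. Then (10) gives
$$\Pi(A)^{1/q}\le\Pi_\rho(A)^{1/q}+C\rho\le Cu^{-1/2}.$$
Letting $u\to\infty$ shows that $\Pi\ll\Pi'$. Put $p=d\Pi/d\Pi'$ and $\xi=\log p(Z,Y)$. Taking $A=\{p>e^u\}$ gives $\mathbb P(\xi>u)\le Cu^{-q/2}$ for every $q$. In particular, $\|\xi_+\|_{L^8}\le C$.

*Moments.* For $s\le1$ we have $e^ss^4\le C|e^{s/4}-1|^4$. By (10), (19) and the Cauchy–Schwarz inequality,
$$\mathbb E\xi^4\le C\,\mathsf h_4^4(\Pi,\Pi')+\|\xi_+\|_{L^8}^4\,\mathbb P(\xi>1)^{1/2}\le C\,\mathsf h_4^4(\Pi,\Pi')+C\,\mathsf h_8^4(\Pi,\Pi')\le CN^{-2}.$$
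This implies the first estimate of the lemma. For the second, (11) gives
$$0\le\mathbb E[\xi\,|\,Z]\le C\int\big(p(Z,y)^{1/4}-1\big)^2\bar p(x,y)\,dy+\mathbb E[\xi^2\,|\,Z].$$
By Jensen's inequality, the second moment of the right side is at most $C\mathsf h_4^4(\Pi,\Pi')+C\mathbb E\xi^4\le CN^{-2}$. $\square$

### A.3 Proof of Lemma 3

The functions $g_t$ and $\nabla g_t$ are bounded and Lipschitz in $(t,y)$. Write
$$\Xi_t=N^{-1/2}\sum_jg_t(\bar X^j_t)+N^{-1/2}\sum_jA^j_t\cdot U^j_t,\qquad A^j_t=\int_0^1\nabla g_t(\bar X^j_t+\tau U^j_t)\,d\tau .$$
The first sum has i.i.d. centred terms, whose time increments are $O(|t-s|^{1/2})$. In the second, $A^j$ is bounded with increments $O(|t-s|^{1/2})$, and $U^j$ is controlled by Proposition 1(i). Hence
$$\Xi_t=O(1),\qquad\Xi_t-\Xi_s=O(|t-s|^{1/2}).$$

It remains to bound $\|\Xi_{t_*}\|_{L^2}$ from below. Apply (7) on the grid $\{0,t_*\}$, with $\varphi(\mathbf X)=\Xi_{t_*}$ and $v^j_1=\nabla g_{t_*}(X^j_{t_*})$. By Step 1 of Section 5, $|v|_{1,8}\le C\sqrt N$. Therefore
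$$\sqrt N\Big(\int|\nabla g_{t_*}|^2d\mu_{t_*}-CN^{-1/2}\Big)\le\mathbb E[\nabla\varphi(\mathbf X)\cdot v]\le C\sqrt N\,\|\Xi_{t_*}\|_{L^2}.$$
The function $g_{t_*}$ is centred and not identically zero, so it is not constant. Since $\mu_{t_*}$ has a positive density, the integral on the left is positive. Thus $\|\Xi_{t_*}\|_{L^2}\ge c$ for large $N$. The bound on the increments gives the lemma when $t^*$ is close enough to $t_*$. $\square$

## Appendix B Tools from Malliavin calculus

We refer to [15] for the definitions. The underlying space is $\mathcal H=L^2([0,T];\mathbb R^{dN})$. The derivative $D$ acts on the Brownian motions, with the initial values held fixed. Its adjoint $\delta$ satisfies $\mathbb E\langle DV,h\rangle_{\mathcal H}=\mathbb E[V\delta(h)]$.

Random variables may take values in a Hilbert space, and derivatives are measured in Hilbert–Schmidt norm. The following rules hold for $r\le2$ and $q\ge2$, with constants independent of $N$.

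**(B1) Products.** For any bounded bilinear product,
$$\|VV'\|_{r,q}\le C\|V\|_{r,2q}\|V'\|_{r,2q}.$$
This follows from the Leibniz rule and Hölder's inequality.

**(B2) Multipliers.** A random linear map $A$ is a *multiplier* if
$$\|AY\|_{r,q}\le C_q\|Y\|_{r,q}\qquad\text{for all }Y,\ r\le2,\ q\ge2 .$$
For a family of multipliers, the constants are understood to be uniform. Products and averages of multipliers are multipliers.

Suppose that $\Psi$ is operator-valued and bounded in operator norm, together with its first two derivatives. Suppose also that $DV$ and $D^2V$ are bounded in every $L^q$. Then $\Psi(V)$ is a multiplier. Indeed, in the Leibniz expansion of $D^j(\Psi(V)Y)$, the term containing $D^jY$ has a bounded coefficient. The other terms contain lower derivatives of $Y$, which the graded norm controls with at least twice the required exponent.

**(B3) Stochastic integrals.** For adapted $u$,
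$$\Big\|\int_s^tu_\tau\,d\mathbf B^i_\tau\Big\|_{r,q}^2\le C\int_s^t\|u_\tau\|_{r,q}^2\,d\tau .$$
The $j$-th derivative of an Itô integral is the integral of $D^ju$, plus $j$ terms given by $D^{j-1}u$. The estimate follows from the Hilbert-valued Burkholder–Davis–Gundy inequality and Minkowski's inequality.

**(B4) Conditioning.** We have $\|\mathbb E_IV\|_{r,q}\le\|V\|_{r,q}$. This holds because $D^j\mathbb E_IV$ is the orthogonal projection of $\mathbb E_ID^jV$ on the directions $B^i$, $i\in I$.

**(B5) Skorohod integrals.** For $r=1,2$,
$$\|\delta(h)\|_{r-1,q}\le C\|h\|_{r,q}.$$
This is the continuity of $\delta$ given by Meyer's inequalities [15, Proposition 1.5.7], whose constants do not depend on the underlying Hilbert space. We apply it conditionally on the initial values.
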